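# Joint subnormality from powers and products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Commuting subnormal operators $T_1,\dots,T_d$ have commuting normal extensions as soon as one tuple of powers $(T_1^{m_1},\dots,T_d^{m_d})$ does. This proves a conjecture of Curto, Lee and Yoon, for arbitrary operators rather than only weighted shifts. The powers may be replaced by nonconstant holomorphic functions $f_j$, and it suffices that the single operators $\prod_j(f_j(T_j)-a_j)$ be subnormal for all $a\in\mathbb C^d$. We also show that the optimal degree in Franks' polynomial test for joint subnormality is $d$, and we determine which monomial and triangular polynomial maps can replace the powers.

## 1. Introduction

All operators are bounded and act on complex Hilbert spaces, and all tuples commute. A tuple is *subnormal* if it extends to a commuting tuple of normal operators. It is *separately subnormal* if each entry is subnormal. It is *$k$-hyponormal* if
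$$\sum_{|\alpha|,|\beta|\le k}\langle T^\beta h_\alpha,T^\alpha h_\beta\rangle\ge0\qquad\text{for all vectors }h_\alpha .$$
By a Schur complement, this is equivalent to joint hyponormality of $(T^\alpha)_{1\le|\alpha|\le k}$.

### Previous results

Curto, Lee and Yoon [4, Theorem 3.9] considered separately subnormal 2-variable weighted shifts whose core is of tensor form. They proved that such a pair is subnormal if and only if $(T_1^2,T_2)$ is, and if and only if $(T_1,T_2^2)$ is. They conjectured [4, Conjecture 3.11] that any 2-variable weighted shift is subnormal when both $(T_1^2,T_2)$ and $(T_1,T_2^2)$ are.

Their theorem was extended to all powers $(T_1^m,T_2^n)$ for shifts with a tensor core [5], with a diagonal core [6], and more generally with a subnormal corner [10]. These are the strongest results on the question known to me. Each concerns 2-variable weighted shifts with an additional structural hypothesis.

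A second line of work tests a tuple by single operators. Franks [7] proved that a separately subnormal pair is subnormal if $p(T_1,T_2)$ is subnormal for every polynomial $p$ of degree at most $5$. (I quote this as stated in [4] and [9].) Subnormality of all monomials $T_1^mT_2^n$ is not enough [4, Example 4.5], and neither is subnormality of $T_1+T_2$ [9]. Recent criteria of a different kind, using powers of orbit norms and tensor powers, appear in [2].

### New results

Call a function $f$ *admissible* for a subnormal operator $S$ in either of the following cases.

* **(H)** $f$ is holomorphic on an open set containing $\sigma(S)$ and is nonconstant on each component of that set.
* **(B)** $S$ is a completely nonunitary contraction and $f\in H^\infty(\mathbb D)$ is nonconstant.

Then $f(S)$ is defined by the Riesz–Dunford or the Sz.-Nagy–Foiaş calculus, and it commutes with every operator that commutes with $S$. Nonconstant polynomials are always admissible.

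**Theorem A.** *Let $T=(T_1,\dots,T_d)$ be separately subnormal, and let $f_j$ be admissible for $T_j$. The following are equivalent.*

1. *$T$ is subnormal.*
2. *$(f_1(T_1),\dots,f_d(T_d))$ is subnormal.*
3. *The operator $\prod_{j=1}^d(f_j(T_j)-a_j)$ is subnormal for every $a\in\mathbb C^d$.*

Taking $f_j(z)=z^{m_j}$ removes all structural hypotheses from the theorems on powers in [4, 5, 6, 10]. It also proves the conjecture of [4] for every commuting pair, since the hypothesis of the conjecture makes $T_1$ and $T_2$ subnormal. Separate subnormality cannot be dropped: the shift with weights $\frac13,\frac12,1,1,\dots$ is not subnormal, but its square is (see [5]).

**Theorem B.**

(a) *A commuting $d$-tuple $X$ is subnormal if and only if $(X_1-a_1)\cdots(X_d-a_d)$ is subnormal for every $a\in\mathbb C^d$.*

(b) *For every $d\ge2$ and $k\ge1$ there is a $k$-hyponormal $d$-variable weighted shift $T$ that is not subnormal, although $(p_1(T),\dots,p_r(T))$ is subnormal for all nonconstant polynomials with $\sum_i\deg p_i\le d-1$.*

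Thus testing single polynomials of degree at most $d$ suffices, and degree at most $d-1$ does not. For pairs, Franks' bound $5$ becomes the optimal bound $2$.

Say that a polynomial map $P:\mathbb C^d\to\mathbb C^r$ *detects subnormality* if every separately subnormal $d$-tuple $T$ with $P(T)$ subnormal is itself subnormal.

**Theorem C.** *Let $d\ge2$.*

(a) *If $P$ detects subnormality, its fibres are finite. If also $r=d$, then $\det P'(z)=u_1(z_1)\cdots u_d(z_d)$ for nonzero polynomials $u_j$.*

(b) *A list of nonconstant monomials detects subnormality if and only if it contains a pure power of each variable.*

(c) *A triangular map, $P_j=P_j(z_1,\dots,z_j)$ for $1\le j\le d$, detects subnormality if and only if $P_j=g_j(z_j)+h_j(z_1,\dots,z_{j-1})$ with every $g_j$ nonconstant.*

(d) *For $d=2$, a pair of homogeneous polynomials of the same degree $n\ge1$ detects subnormality if and only if its linear span is that of $z_1^n,z_2^n$.*

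(e) *For every $k$ there is a $k$-hyponormal, separately subnormal pair that is not subnormal, although the pair $(T_1+T_2,\,T_1T_2)$ is subnormal.*

Part (e) and the case $d=2$ of Theorem B(b) each strengthen the counterexample of [9]. I do not claim a classification of all maps that detect subnormality.

## 2. Preliminaries

We use Athavale's theorem [3, Theorem 4.1], due to Agler [1] for one operator. It says that commuting contractions $T_1,\dots,T_d$ on $\mathcal H$ form a subnormal tuple if and only if
$$\sum_{0\le\alpha\le n}(-1)^{|\alpha|}\binom n\alpha\|T^\alpha h\|^2\ge0\qquad(n\in\mathbb Z_+^d,\ h\in\mathcal H).\tag{1}$$
In particular, a norm limit of subnormal operators is subnormal.

A *moment measure of $T$ at $h$* is a compactly supported positive measure $\mu$ on $\mathbb C^d$ with
$$\langle T^\alpha h,T^\beta h\rangle=\int z^\alpha\bar z^\beta\,d\mu\qquad(\alpha,\beta\in\mathbb Z_+^d).$$
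Polynomials in $z,\bar z$ are dense in $C^\infty(\mathbb C^d)$. Hence a compactly supported distribution, and in particular a compactly supported signed measure, is determined by its moments. We write $dV$ for volume and $dA$ for area.

**Lemma 1.** *A moment measure of $T$ is supported where $|z_j|\le\|T_j\|$ for all $j$. A subnormal tuple has a moment measure at every vector. Conversely, a tuple with moment measures at a dense set of vectors is subnormal.*

*Proof.* The first claim follows from $\int|z_j|^{2m}d\mu\le\|T_j\|^{2m}\|h\|^2$, and the second from the spectral theorem. For the converse, scale the $T_j$ to be contractions. On a dense set of vectors the sum in (1) equals $\int\prod_j(1-|z_j|^2)^{n_j}d\mu\ge0$. By continuity (1) holds everywhere. ∎

Let $S$ be subnormal on $\mathcal H$, and let $N$ be any normal extension, with spectral measure $E$. Put $\lambda_h=\langle E(\cdot)h,h\rangle$ for $h\in\mathcal H$. We regard an admissible $f$ as a bounded Borel function on $\mathbb C$. In case (H) we set it to zero off $\sigma(S)$. In case (B) we extend it by its radial limits where they exist, and by zero elsewhere. The next lemma is standard.

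**Lemma 2.** *Each $\lambda_h$ is supported in $\sigma(S)$. In case (B), its restriction to the unit circle is absolutely continuous with respect to arc length. In both cases $f(S)h=f(N)h$ for $h\in\mathcal H$.*

*Proof.* Restricting $N$ to a reducing subspace, we may assume it is minimal. Then $\sigma(N)\subset\sigma(S)$ by Halmos' spectral inclusion theorem. Case (H) follows by integrating resolvents.

In case (B), bounded convergence $g_n\to g$ almost everywhere on the circle, with $g_n,g\in H^\infty$, implies $g_n(S)\to g(S)$ strongly [11, Theorem III.2.1]. Let $K$ be a compact subset of the circle of length zero. By Fatou's theorem, some $g$ in the disc algebra equals $1$ on $K$ and has modulus less than $1$ elsewhere on $\overline{\mathbb D}$. Then $E(K)h=\lim g(S)^nh=0$, which proves absolute continuity. Approximating $f$ by its Fejér means now gives $f(S)h=f(N)h$. ∎

Our examples use one further observation. Suppose $T$ is multiplication by the coordinates on a Hilbert space of holomorphic functions on a bounded domain $\Omega$. Suppose the inner product is $\langle f,g\rangle=L(f\bar g)$ for a linear functional $L$. Then
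$$\sum_{|\alpha|,|\beta|\le k}\langle T^\beta f_\alpha,T^\alpha f_\beta\rangle=L(|F|^2),\qquad F=\sum_{|\alpha|\le k}\bar z^\alpha f_\alpha.\tag{2}$$
Since $\Delta^{k+1}F=0$, the interior estimates for the elliptic operator $\Delta^{k+1}$ give
$$\|F\|_{C^2(K)}\le C(k,K,\Omega)\,\|F\|_{L^2(\Omega)}\qquad(K\subset\Omega\text{ compact}).\tag{3}$$

## 3. Replacing $f(S)$ by $S$

Let $f$ be admissible for $S$. Let $\mathcal D$ be the linear space of functions
$$u=\sum_m(1_{\Gamma_m}\circ f)\,q_m,$$
where the $\Gamma_m$ are finitely many disjoint Borel subsets of $\mathbb C$ and $q_m\in\mathbb C[z]$.

**Lemma 3.** *If $\lambda$ is a finite sum of measures $\lambda_h$, then $\mathcal D$ is dense in $L^2(\lambda)$.*

*Proof. Case (H).* The fibres of $f$ in $\sigma(S)$ are finite. Fix $\varphi\in C(\sigma(S))$ and $\varepsilon>0$. For each $x\in f(\sigma(S))$, choose a polynomial $q_x$ that equals $\varphi$ on the fibre over $x$. The compact set
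$$f\big(\{z\in\sigma(S):|q_x(z)-\varphi(z)|\ge\varepsilon\}\big)$$
omits $x$, so its complement $U_x$ is a neighbourhood of $x$. Cover $f(\sigma(S))$ by finitely many $U_x$ and pass to disjoint Borel subsets with the same union. The corresponding $u\in\mathcal D$ satisfies $|u-\varphi|<\varepsilon$ on $\sigma(S)$.

*Case (B).* We use the Cauchy transform argument familiar from uniform algebras. By Lemma 2 and Fejér approximation, the closure of $\mathcal D$ contains $(\Phi\circ f)g$ for every bounded Borel $\Phi$ and every $g\in H^\infty$. Suppose $\kappa\in L^2(\lambda)$ and $\int u\kappa\,d\lambda=0$ for all $u\in\mathcal D$.

For area-almost every $a\in\mathbb D$,
$$\int\frac{|\kappa(z)|}{|z-a|}\,d\lambda(z)<\infty\qquad\text{and}\qquad\lambda(\{f=f(a)\})=0.$$
The first statement follows from Fubini's theorem. For the second, only countably many level sets of $f$ have positive measure, and each meets $\mathbb D$ in a countable set.

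For such $a$, the functions
$$\frac{\overline{f-f(a)}}{|f-f(a)|^2+\varepsilon}\cdot\frac{f-f(a)}{z-a}$$
lie in the closure of $\mathcal D$. They are dominated by $|z-a|^{-1}$ and tend to $(z-a)^{-1}$ $\lambda$-almost everywhere as $\varepsilon\downarrow0$. So the Cauchy transform of $\kappa\lambda$ vanishes at $a$. It also vanishes for $|a|>1$, because $\mathcal D$ contains the polynomials. A compactly supported measure whose Cauchy transform vanishes area-almost everywhere is zero. Hence $\kappa=0$. ∎

**Proposition 4.** *Let $S$ be subnormal, let $f$ be admissible for $S$, and let $R=(R_1,\dots,R_r)$ be a tuple commuting with $S$. If $(f(S),R)$ is subnormal, then so is $(S,R)$.*

*Proof.* Scale the $R_l$ to be contractions. Fix $h\in\mathcal H$ and $n\in\mathbb Z_+^r$, and put
$$\nu=\sum_{\alpha\le n}(-1)^{|\alpha|}\binom n\alpha\lambda_{R^\alpha h},\qquad\lambda=\sum_{\alpha\le n}\lambda_{R^\alpha h}.$$
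Thus $\nu$ is a real measure with $|\nu|\le C\lambda$. We show that $\nu\ge0$.

Let $q\in\mathbb C[z]$ and $g=q(S)h$. Let $\mu$ be the moment measure of $(f(S),R)$ at $g$. By Lemma 2, for all $i,j\ge0$,
$$\begin{aligned}\int f^i\bar f^{\,j}|q|^2\,d\nu&=\sum_{\alpha\le n}(-1)^{|\alpha|}\binom n\alpha\langle f(S)^iR^\alpha g,f(S)^jR^\alpha g\rangle\\&=\int x^i\bar x^j\prod_l(1-|w_l|^2)^{n_l}\,d\mu(x,w).\end{aligned}$$
The product is nonnegative on the support of $\mu$, by Lemma 1. So the image of $|q|^2\nu$ under $f$ has the moments of a compactly supported positive measure, and is therefore positive. That is,
$$\int(1_\Gamma\circ f)\,|q|^2\,d\nu\ge0\qquad(\Gamma\text{ Borel},\ q\in\mathbb C[z]).$$

For $u\in\mathcal D$ we have $|u|^2=\sum_m(1_{\Gamma_m}\circ f)|q_m|^2$, so $\int|u|^2d\nu\ge0$. By Lemma 3 this extends to all $u\in L^2(\lambda)$. Hence $\nu\ge0$.

Fix $c>\|S\|$. For every $m\ge0$ we obtain $\int(1-|z|^2/c^2)^m\,d\nu\ge0$. This is inequality (1) for the tuple $(S/c,R)$, the multi-index $(m,n)$ and the vector $h$. So $(S,R)$ is subnormal. ∎

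**Proof of Theorem A.** If $(N_1,\dots,N_d)$ is a commuting normal extension of $T$, then $(f_j(N_j))_j$ is a commuting normal extension of $(f_j(T_j))_j$ by Lemma 2. So statement 1 implies statement 2. For the converse, apply Proposition 4 once in each coordinate. Statements 2 and 3 are equivalent by Theorem B(a), which we prove next. ∎

## 4. Proof of Theorem B(a)

Necessity is clear. Put $q(z)=z_1\cdots z_d$, and assume that $q(X-a)$ is subnormal for all $a\in\mathbb C^d$. Fix $h\in\mathcal H$. By Lemma 1 it suffices to construct a moment measure of $X$ at $h$.

**Step 1: every linear combination $\xi\cdot X=\sum_j\xi_jX_j$ is subnormal.** If all $\xi_j\ne0$ and $t>0$, the operator
$$t^{-1}\Big(\prod_j(I+t\xi_jX_j)-I\Big)$$
is an affine function of $q(X-a)$ with $a_j=-1/(t\xi_j)$. It is therefore subnormal. It converges in norm to $\xi\cdot X$ as $t\downarrow0$. A second norm limit gives all $\xi\in\mathbb C^d$.

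**Step 2: the moments are those of a compactly supported distribution.** For $(s,t)\in\mathbb C^d\times\mathbb C^d$, put $\xi=(s-it)/2$ and $\eta=(s+it)/2$. Then $s\cdot x+t\cdot y=\xi\cdot z+\eta\cdot\bar z$ for $z=x+iy$. Define
$$G(s,t)=\big\langle e^{-i\xi\cdot X}h,\ e^{i\bar\eta\cdot X}h\big\rangle.$$
This function is entire on $\mathbb C^{2d}$ and satisfies $|G(\zeta)|\le\|h\|^2e^{C|\zeta|}$.

For real $s,t$ we have $\bar\eta=\xi$. If $\mu_\xi$ is the moment measure of $\xi\cdot X$ at $h$, then
$$|G(s,t)|=\Big|\int e^{-i(w+\bar w)}\,d\mu_\xi(w)\Big|\le\|h\|^2.$$
For $\zeta',\zeta''\in\mathbb R^{2d}$, the function $\tau\mapsto G(\zeta'+\tau\zeta'')$ thus has exponential type at most $C|\zeta''|$ and is bounded by $\|h\|^2$ on $\mathbb R$. The Phragmén–Lindelöf theorem gives
$$|G(\zeta'+i\zeta'')|\le\|h\|^2e^{C|\zeta''|}.$$
By the Paley–Wiener–Schwartz theorem [8, Theorem 7.3.1], an entire function with this bound is the Fourier–Laplace transform of a compactly supported distribution $u$ on $\mathbb R^{2d}=\mathbb C^d$. So $G=u(e^{-i(\xi\cdot z+\eta\cdot\bar z)})$. Comparing Taylor coefficients in $(\xi,\eta)$ gives
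$$u(z^\alpha\bar z^\beta)=\langle X^\alpha h,X^\beta h\rangle.\tag{4}$$

**Step 3: $u$ is positive.** By (4), the image of $u$ under $z\mapsto q(z-a)$ has the same moments as the moment measure of $q(X-a)$ at $h$. The two are therefore equal. Hence
$$u\big(\varphi(q(\,\cdot-a))\big)\ge0\qquad(a\in\mathbb C^d,\ 0\le\varphi\in C^\infty(\mathbb C)).\tag{5}$$

For $0<\theta<1$ and $\varepsilon>0$, put
$$K_{\theta,\varepsilon}(z)=(\theta/\pi)^d\,\big(|q(z)|^2+\varepsilon\big)^{\theta-1}.$$
If $0\le\psi\in C_c^\infty(\mathbb C^d)$, then (5) gives
$$u(\psi*K_{\theta,\varepsilon})=\int\psi(a)\,u\big(K_{\theta,\varepsilon}(\,\cdot-a)\big)\,dV(a)\ge0.$$
As $\varepsilon\downarrow0$, the kernels increase, and converge in $L^1_{\rm loc}$, to
$$K_\theta(z)=\prod_{j=1}^d\frac\theta\pi|z_j|^{2\theta-2}.$$
The integral of $K_\theta$ over the polydisc of radius $\rho$ about $0$ is $\rho^{2d\theta}$. For every $\rho>0$ this tends to $1$ as $\theta\downarrow0$. So $K_\theta$ is an approximate identity on every bounded neighbourhood of $0$.

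Apply these two limits to $\psi$ and to each of its derivatives. In $C^\infty(\mathbb C^d)$ we get $\psi*K_{\theta,\varepsilon}\to\psi*K_\theta$ as $\varepsilon\downarrow0$, and $\psi*K_\theta\to\psi$ as $\theta\downarrow0$. Since $u$ has compact support, $u(\psi)\ge0$.

A positive distribution is a positive measure. By (4), $u$ is a moment measure of $X$ at $h$. ∎

## 5. Proof of Theorem B(b)

**The tuple.** Let $B_\rho$ be the ball of radius $\rho$ about $0$ in $\mathbb C^d$. For $0<\rho\le\frac12$, put
$$W=1_{B_1}-2\cdot1_{B_\rho}.$$
Means of a subharmonic function over concentric balls increase with the radius. So $\int_{B_\rho}|f|^2\le\rho^{2d}\int_{B_1}|f|^2$ for holomorphic $f$. It follows that
$$\langle f,g\rangle=\int f\bar g\,W\,dV$$
is an inner product on the Bergman space of $B_1$, with a norm equivalent to the usual one.

Let $T$ be multiplication by the coordinates on this space. The monomials form an orthogonal basis, so $T$ is a $d$-variable weighted shift. Its moments at the vector $1$ are those of $W\,dV$, which is not a positive measure. So $T$ is not subnormal.

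For $F$ as in (2), estimate (3) on $\overline{B_{1/2}}$ gives $\int_{B_\rho}|F|^2\le C_k\rho^{2d}\int_{B_1}|F|^2$. Thus $T$ is $k$-hyponormal when $\rho$ is small.

**Positivity on lines.** For every complex affine line $\ell$ and every holomorphic function $g$ on $\ell$,
$$\int_\ell|g|^2\,W\,dA\ge0.\tag{6}$$
This is clear if $\ell$ misses $B_\rho$. Otherwise $\ell\cap B_\rho$ and $\ell\cap B_1$ are concentric discs whose radii have ratio at most $\rho$. Then $\int_{\ell\cap B_\rho}|g|^2\le\rho^2\int_{\ell\cap B_1}|g|^2$, which gives (6).

**A family of lines.** Let $P=(p_1,\dots,p_r)$ with $\sum_i\deg p_i\le d-1$. For fixed $x$, the condition that $t\mapsto P(x+tv)$ be constant consists of at most $d-1$ homogeneous equations of positive degree in $v\in\mathbb C^d$. These have a nonzero solution. So $\mathbb C^d$ is covered by lines on which $P$ is constant.

Every such line is represented in one of the affine algebraic sets
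$$Z_j=\{(x,v):x_j=0,\ v_j=1,\ P(x+tv)=P(x)\text{ for all }t\},\qquad1\le j\le d.$$
Put $e((x,v),t)=x+tv$. Then $e:Z\times\mathbb C\to\mathbb C^d$ is dominant for some irreducible component $Z$ of some $Z_j$. Its differential is therefore surjective at some point $(y_0,t_0)$ with $y_0$ a smooth point of $Z$.

Since $\partial e/\partial t=v\ne0$, the tangent space $T_{y_0}Z$ has a $(d-1)$-dimensional subspace $M$ such that $de$ is bijective on $M\oplus\mathbb C$. Cut $Z$ by $\dim Z-(d-1)$ affine hyperplanes through $y_0$ whose linear parts have common kernel $M$ on $T_{y_0}Z$. The intersection is smooth at $y_0$, with tangent space $M$. Let $Y$ be its irreducible component through $y_0$.

Now $e:Y\times\mathbb C\to\mathbb C^d$ is a dominant map between irreducible varieties of dimension $d$. Outside a proper algebraic subset, every point of $\mathbb C^d$ has the same finite number $n\ge1$ of preimages, all in $Y_{\rm reg}\times\mathbb C$. For bounded, compactly supported Borel $H$, the change of variables formula gives
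$$n\int_{\mathbb C^d}H\,dV=\int_{Y_{\rm reg}\times\mathbb C}(H\circ e)\;e^*dV,\tag{7}$$
with absolute convergence. In local holomorphic coordinates $y$ on $Y_{\rm reg}$,
$$e^*dV=|J(y,t)|^2\,dV(y)\,dA(t),$$
where the complex Jacobian $J$ is a polynomial in $t$.

**Conclusion.** Take $H=(1_\Gamma\circ P)\,|f|^2W$, with $\Gamma\subset\mathbb C^r$ Borel and $f$ a polynomial. For fixed $y$, the factor $1_\Gamma(P(e(y,t)))$ does not depend on $t$. So the integral in $t$ is nonnegative, by (6) with $g(t)=J(y,t)f(e(y,t))$.

Partition $Y_{\rm reg}$ into countably many Borel sets, each contained in a chart. Then Fubini's theorem and (7) give $\int H\,dV\ge0$.

Thus the image of $|f|^2W\,dV$ under $P$ is a positive measure. It is a moment measure of $P(T)$ at $f$. By Lemma 1, $P(T)$ is subnormal. ∎

## 6. Proof of Theorem C

All the negative statements come from one construction.

**Proposition 5.** *Let $d\ge2$ and let $P:\mathbb C^d\to\mathbb C^r$ be a polynomial map. Suppose there are a disc $U\subset\mathbb C$ and holomorphic maps $\gamma,v:U\to\mathbb C^d$ such that*

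* *$v\not\equiv0$ and $P'(\gamma(t))\,v(t)=0$ for all $t$;*
* *for each $j$, either $v_j\equiv0$ or $\gamma_j$ is nonconstant.*

*Then for every $k$ there is a $k$-hyponormal, separately subnormal $d$-tuple $T$ such that $P(T)$ is subnormal and $T$ is not.*

*Proof.* Pass to a smaller disc on which $\gamma$ is bounded and every nonconstant $\gamma_j$ is injective. Choose a bounded polydisc $\Omega\supset\overline{\gamma(U)}$ and a nonzero function $0\le\chi\in C_c^\infty(U)$. For $f$ holomorphic on $\Omega$, put
$$(Df)(t)=\sum_iv_i(t)\,(\partial_if)(\gamma(t)).$$
For $\varepsilon>0$, give the Bergman space of $\Omega$ the inner product
$$\langle f,g\rangle=\int_\Omega f\bar g\,dV+\varepsilon\int_UDf\,\overline{Dg}\,\chi\,dA.$$
By the Cauchy estimates its norm is equivalent to the Bergman norm. So the polynomials are dense, and the tuple $T$ of coordinate multiplications is bounded.

The second integral equals $u(f\bar g)$, where
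$$u(\Phi)=\int_U\sum_{i,l}v_i\bar v_l\,\big((\partial_i\bar\partial_l\Phi)\circ\gamma\big)\,\chi\,dA.$$
The distribution $u$ is supported in the compact set $K=\gamma(\operatorname{supp}\chi)$. This set has volume zero because $d\ge2$.

*$T$ is not subnormal.* Otherwise its moment measure $\mu$ at $1$ would equal $1_\Omega\,dV+\varepsilon u$. Since $K$ has volume zero, this forces $\varepsilon u=\mu|_K\ge0$. As $u(1)=0$, we would get $u=0$. But $u(|z|^2)=\int|v|^2\chi\,dA>0$.

*$T$ is $k$-hyponormal for small $\varepsilon$.* By (3), $|u(|F|^2)|\le C_k\int_\Omega|F|^2\,dV$ for every $F$ as in (2). Take $\varepsilon\le1/C_k$.

*$P(T)$ is subnormal.* If $p$ is a polynomial with $Dp=0$, then $D(pf)=(p\circ\gamma)Df$. So the isometry
$$f\mapsto(f,Df)\in L^2(\Omega)\oplus L^2(\varepsilon\chi\,dA)$$
intertwines $p(T)$ with the normal multiplication operator $M_p\oplus M_{p\circ\gamma}$. These normal operators commute, and $DP_i=0$ for all $i$. The same argument shows that $T_j$ is subnormal when $v_j\equiv0$.

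*Each remaining $T_j$ is subnormal for small $\varepsilon$.* Use $\gamma_j$ as the parameter, so that $\gamma_j(t)=t$. This only replaces $\chi$ by another nonnegative smooth function of compact support. For a polynomial $f$, put
$$g_1=v_j\,(f\circ\gamma),\qquad g_0=Df-g_1'=\sum_{i\ne j}(v_i-v_j\gamma_i')\,\big((\partial_if)\circ\gamma\big)-v_j'\,(f\circ\gamma).$$
The derivative $\partial_jf$ has cancelled. So $g_0(t)$ and $g_1(t)$ depend only on the restriction of $f$ to the slice $\Omega_t=\Omega\cap\{z_j=t\}$. Let $m(t)=\int_{\Omega_t}|f|^2$. The Cauchy estimates on the slices give
$$|g_0(t)|^2+|g_1(t)|^2\le C\,m(t)\qquad(t\in\operatorname{supp}\chi),\tag{8}$$
with $C$ independent of $f$ and $t$.

For a one-variable polynomial $b$ we have $D(b(z_j)f)=(bg_1)'+bg_0$. Integration by parts therefore gives, for one-variable polynomials $b$ and $c$,
$$\langle b(T_j)f,c(T_j)f\rangle=\int b\bar c\,(m+\varepsilon\omega)\,dA,$$
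where
$$\omega=|g_1|^2\,\partial\bar\partial\chi-2\operatorname{Re}\big(g_1\bar g_0\,\partial\chi\big)+|g_0|^2\chi.$$
By (8), $|\omega|\le C'm$ with $C'$ independent of $f$. For $\varepsilon\le1/C'$, the measure $(m+\varepsilon\omega)\,dA$ is thus a moment measure of $T_j$ at $f$. By Lemma 1, $T_j$ is subnormal. ∎

**Proof of (a).** An infinite fibre of $P$ is an algebraic set of positive dimension, so it contains a nonconstant holomorphic disc $\gamma$. Proposition 5 applies with $v=\gamma'$. Hence a map that detects subnormality has finite fibres.

Now let $r=d$. Finite fibres imply $\det P'\not\equiv0$. Suppose that an irreducible component $\Sigma$ of $\{\det P'=0\}$ is not a hyperplane of the form $\{z_j=c\}$. Then every coordinate is nonconstant on $\Sigma$.

Choose a smooth point of $\Sigma$ at which every $dz_j|_\Sigma$ is nonzero and the matrix $P'$ has its maximal rank over $\Sigma$. Near this point, $\ker P'$ is a holomorphic vector bundle of positive rank over $\Sigma$. Take a nowhere vanishing local section. Take also a holomorphic disc $\gamma$ in $\Sigma$ through the point, whose tangent vector there has all coordinates nonzero. Proposition 5 then shows that $P$ does not detect subnormality.

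So every irreducible factor of $\det P'$ has the form $z_j-c$, up to a constant.

**Proof of (b).** If a pure power of each variable occurs, apply Theorem A. If no pure power of $z_j$ occurs, then $P$ vanishes on the $z_j$-axis, and (a) applies.

**Proof of (c).** Suppose $P$ has the stated form and $T$ is separately subnormal. Assume that
$$(T_1,\dots,T_{j-1},P_j(T),\dots,P_d(T))$$
is subnormal. Subtracting $h_j(T_1,\dots,T_{j-1})$ from the $j$th entry preserves subnormality and leaves $g_j(T_j)$. Proposition 4 replaces this entry by $T_j$. By induction on $j$, $P$ detects subnormality.

Conversely, let a triangular $P$ detect subnormality. We have $\det P'=\prod_j\partial_jP_j$. By (a), each $\partial_jP_j$ is a nonzero constant times a product of factors $z_i-c$ with $i\le j$.

Suppose a factor with $i<j$ occurs. Fix $z_1,\dots,z_{j-1}$ with $z_i=c$. On the resulting affine space of dimension $d-j+1$, the polynomials $P_1,\dots,P_j$ are constant. Only $d-j$ components remain, so $P$ has an infinite fibre, contradicting (a). Thus $\partial_jP_j$ is a nonzero polynomial in $z_j$ alone, as required.

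**Proof of (d).** Sufficiency follows from Theorem A. Conversely, let $P$ detect subnormality. By (a), $P_1$ and $P_2$ have no common zero except the origin. This settles $n=1$.

For $n\ge2$, $[P_1:P_2]$ is a self-map of $\mathbb P^1$ of degree $n$, whose critical points are the zeros of $\det P'$. This determinant is homogeneous, so by (a) it is a constant multiple of a monomial. By the Riemann–Hurwitz formula there are $2n-2$ critical points counted with multiplicity, and each has multiplicity at most $n-1$. Hence both $[1:0]$ and $[0:1]$ have local degree $n$. This means that $z_2^n$ and $z_1^n$ lie in the span of $P_1,P_2$.

**Proof of (e).** Apply Proposition 5 to $P=(z_1+z_2,\,z_1z_2)$, with $\gamma(t)=(t,t)$ and $v=(1,-1)$. ∎
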